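\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frgl}{\mathfrak{gl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

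\title[Minimal non-solvable Lie algebras with special gradings]{Minimal non-solvable Lie algebras\\ with special gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional minimal non-solvable Lie algebras graded by an abelian group whose neutral component is zero, or consists of ad-nilpotent elements, over an algebraically closed field of any characteristic. They are loop algebras of $\frsl_p$ with a Pauli grading, or of the Block algebra of dimension $p^2-1$. As a consequence, we determine, over every field, all the supports that force a finite-dimensional graded Lie algebra to be solvable. This extends the finite-dimensional case of Kreknin's theorem from cyclic groups to all abelian groups. No classification of simple Lie algebras is used.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A grading on a Lie algebra is called \emph{special} if its neutral component is zero (\cite{He82}). On a complex simple Lie algebra, every fine grading with finite universal group is special (see \cite{EK13,DEK25}). These gradings are out of reach of the Tits-Kantor-Koecher construction. Indeed, Aranda-Orna \cite[Section~2.3]{A17} showed that each nonzero homogeneous element of a finite-dimensional semisimple Jordan pair is part of a homogeneous idempotent, and such an idempotent gives an element of degree zero in the Lie algebra which is not ad-nilpotent.

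For many groups, a special grading forces solvability. For cyclic groups this is the theorem of Kreknin \cite{Kr63}, preceded by \cite{BM55,J55}. It extends to groups with cyclic torsion (\cite{Sh93}; see also \cite{Mo16a}) and, for finite cyclic groups, to neutral components that act nilpotently (see \cite{Kh01}). For arbitrary groups, Moens \cite{Mo16b} determined the supports that force \emph{nilpotency}. Solvability fails for the group $\ZZ_p^2$, because of the Pauli gradings on $\frsl_p$ in characteristic different from $p$, and a simple algebra of dimension $p^2-1$ in Block's family \cite{Bl58} in characteristic $p$. In characteristic $0$, special gradings on simple Lie algebras by finite groups of rank two only occur in type $A$ (see \cite{ABP14}). In characteristic greater than $7$, the simple Lie algebras with a nonsingular derivation were determined in \cite{BKK95}. Both results depend on the classification of simple Lie algebras, which is not available in characteristics $2$ and $3$.

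Our aim is to prove that these two examples account for every failure of solvability in finite dimension, for every abelian group and in every characteristic. To each group $A\cong\ZZ_{p^i}\times\ZZ_{p^j}$, with $i,j\geq1$, we attach explicit graded Lie algebras with support $A\setminus pA$, which we call Pauli algebras. We show (Theorem~\ref{main}) that \emph{a finite-dimensional graded Lie algebra over an algebraically closed field, whose neutral component consists of ad-nilpotent elements, is non-solvable if and only if it has a graded section isomorphic to a Pauli algebra}. It follows (Corollary~\ref{supports}) that \emph{a support forces solvability in finite dimension if and only if it contains neither $0$ nor a set $A\setminus pA$}, whatever the field. The main content lies in positive characteristic, where the characteristic may divide the order of the grading group. Unlike Kreknin's theorem, these results need finite dimension and give no bound for the derived length.

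The rest of this section fixes the notation. In the second section we construct the Pauli algebras and characterize them by their pattern of nonzero brackets. In the third section we show that, under our hypothesis on the neutral component, a solvable maximal graded subalgebra of a graded-simple Lie algebra has an invariant complement. The fourth section contains the classification, and the fifth one the resulting solvability criteria.

\subsection{Graded Lie algebras}

Unless stated otherwise, $\FF$ is an algebraically closed field of any characteristic, and algebras and modules are finite-dimensional. Let $G$ be an abelian group, written additively, and let $L=\bigoplus_{g\in G}L_g$ be a $G$-graded Lie algebra. We write $\supp L=\{g\in G\mid L_g\neq0\}$, and $L_S=\bigoplus_{g\in S}L_g$ for $S\subseteq G$. Isomorphisms of graded algebras preserve degrees. We call $L$ \emph{graded-simple} if $[L,L]\neq0$ and its only graded ideals are $0$ and $L$. A nonzero graded module is \emph{graded-irreducible} if it has no nonzero proper graded submodules.

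\begin{df}
The grading on $L$ is \emph{almost special} if $\ad x$ is nilpotent for all $x\in L_0$. A \emph{graded section} of $L$ is a quotient of a graded subalgebra by one of its graded ideals. The graded algebra $L$ is \emph{minimal non-solvable} if it is not solvable, but all its graded sections of smaller dimension are.
\end{df}

Being almost special is inherited by graded sections. Every non-solvable graded Lie algebra has a minimal non-solvable graded section. Such a section is graded-simple, so it is perfect and its center is zero.

\subsection{Nilpotency and Fitting decompositions}

We will use three standard facts. For the first two, see \cite[Chapters II and III]{J62}.

\begin{itemize}
\item[(F1)] Let $Z$ be a graded vector space and $K$ a graded subalgebra of $\frgl(Z)$. If all homogeneous elements of $K$ are nilpotent, then $K$ generates a nilpotent associative algebra. This is Jacobson's theorem on weakly closed sets.
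\item[(F2)] For homogeneous $x\in L$, let $L=E(x)\oplus V(x)$ be the Fitting decomposition, with $\ad x$ nilpotent on $E(x)$ and bijective on $V(x)$. Both summands are graded, $E(x)$ is a subalgebra, and $[E(x),V(x)]\subseteq V(x)$.
\item[(F3)] Let $M$ be a solvable graded Lie algebra and $F=F(M)$ its largest nilpotent graded ideal. Then $F$ contains its centralizer in $M$. Otherwise, the last term $D$ of the derived series of the centralizer that is not contained in $F$ would satisfy $[D,[D,D]]=0$, and hence $D\subseteq F$.
\end{itemize}

\section{Pauli algebras}

\subsection{Construction of the Pauli algebras}

\begin{notation}
Let $p$ be a prime. By a \emph{$p$-group of rank two} we mean a group $A\cong\ZZ_{p^i}\times\ZZ_{p^j}$ with $i,j\geq1$. For each such subgroup $A$ of $G$ we fix an isomorphism $A/pA\cong\ZZ_p^2$, and denote by $(g_1,g_2)$ the image of $g\in A$. Two elements of $A$ are \emph{independent} if their images are linearly independent, that is, if they generate $A$.

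Let $\zeta\in\FF$ be a root of $\Phi_p(T)=1+T+\dots+T^{p-1}$. Thus $\zeta$ is a primitive $p$-th root of $1$ if $\chr\FF\neq p$, and $\zeta=1$ if $\chr\FF=p$. The scalar $(m)_\zeta=1+\zeta+\dots+\zeta^{m-1}$ depends only on $m$ modulo $p$, and the resulting map $\ZZ_p\to\FF$ is injective.
\end{notation}

\begin{example}
The \emph{Pauli algebra} $\cP(A,\zeta)$ has a basis $\{e_g\mid g\in A\setminus pA\}$, with $\deg e_g=g$ and
\begin{equation}\label{bracket}
[e_g,e_h]=\big((g_1h_2)_\zeta-(h_1g_2)_\zeta\big)\,e_{g+h}.
\end{equation}
The coefficient is nonzero exactly when $g$ and $h$ are independent; in particular, it vanishes if $g+h\in pA$. If $\chr\FF\neq p$, this is a multiple of the commutator in the twisted group algebra with product $e_ge_h=\zeta^{g_1h_2}e_{g+h}$. If $\chr\FF=p$, it is the Poisson bracket with coefficients $g_1h_2-h_1g_2$. Hence $\cP(A,\zeta)$ is a Lie algebra with a special grading.

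For $A=\ZZ_p^2$ we obtain $\frsl_p$ with a Pauli grading if $\chr\FF\neq p$, and the Block algebra of dimension $p^2-1$ if $\chr\FF=p$. In general, $\cP(A,\zeta)$ is the loop algebra, in the sense of \cite{ABFP08}, of its quotient $\cP(A/pA,\zeta)$.
\end{example}

\begin{df}
Let $A\leq G$ be a $p$-group of rank two. A $G$-graded Lie algebra $L$ is \emph{of Pauli type $A$} if $\supp L=A\setminus pA$, its nonzero homogeneous components have dimension $1$, and $[L_g,L_h]\neq0$ exactly when $g$ and $h$ are independent.
\end{df}

\begin{proposition}\label{minimal}
Every algebra $L$ of Pauli type is minimal non-solvable.
\end{proposition}
\begin{proof}
Each $g\in A\setminus pA$ is a sum of two independent elements, so $L$ is perfect. Let $E$ be a nonabelian graded subalgebra. Its support contains an independent pair $(a,b)$. The set of such pairs is stable under $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(a,a+b)$. These maps have finite order, so the set is stable under $\mathrm{GL}_2(\ZZ)$. Every element of $A\setminus pA$ has the form $ua+vb$ with $u$ or $v$ prime to $p$, and we can make $u$ and $v$ coprime by changing the other coefficient modulo $|A|$. Hence $E=L$. Finally, a graded ideal containing $L_a\neq0$ contains $L_{a+b}$ for every $b$ independent of $a$, so it is nonabelian and equals $L$.
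\end{proof}

\subsection{A characterization of the Pauli algebras}

The last step of the next proof recovers a $\ZZ$-graded algebra from its local part, as in \cite{Ka68}.

\begin{proposition}\label{recognition}
Every algebra $L$ of Pauli type $A$ is isomorphic to $\cP(A,\zeta)$ for some root $\zeta$ of $\Phi_p$. Moreover, $\cP(A,\zeta)\cong\cP(A,\zeta')$ if and only if $\zeta'=\zeta^{\pm1}$.
\end{proposition}
\begin{proof}
Take $a,b\in A$ with images $(1,0)$ and $(0,1)$. Put $H=\langle a\rangle+pA$ and $Z^\pm=L_{\pm b+H}$.

\emph{Step 1: the brackets between $Z^-$, $L_H$ and $Z^+$.} The algebra $L_H$ is abelian, and its nonzero homogeneous elements act bijectively on $Z^+$. Their degrees generate $H$, so the associative algebra that they generate in $\End(Z^+)$ is a commutative twisted group algebra of $H$. As $\FF$ is algebraically closed, it has a homogeneous basis $\{t^m\mid m\in H\}$ with $t^mt^n=t^{m+n}$. For $m\in H\setminus pA$, let $h_m\in L_m$ act as $t^m$, and put $h_m=0$ for $m\in pA$. Fix $0\neq z_0\in L_b$ and $0\neq f_0\in L_{-b}$, and set $z_m=t^mz_0$.

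The map $Z^-\to\Hom(Z^+,L_H)$, $f\mapsto[\,\cdot\,,f]$, is injective. Since $L_H$ is abelian, $[z,[f,h_m]]=[t^mz,f]$ for $m\in H\setminus pA$. Therefore, for each $n\in H$ there is a unique $f_n\in L_{n-b}$ such that $[z,f_n]=[t^nz,f_0]$ for all $z\in Z^+$. We obtain
\begin{equation}\label{local}
[h_l,z_m]=z_{l+m},\qquad [h_l,f_n]=-f_{l+n},\qquad [z_m,f_n]=\phi(m+n)h_{m+n},
\end{equation}
for $l\in H\setminus pA$ and $m,n\in H$, where $\phi\colon H\to\FF$ is a function that vanishes exactly on $pA$.

\emph{Step 2: the function $\phi$.} The Jacobi identity gives
\begin{equation}\label{jacobi}
[[z_m,z_{m'}],f_n]=\big(\phi(m+n)-\phi(m'+n)\big)z_{m+m'+n}.
\end{equation}
The left side vanishes if $m-m'\in pA$. Hence we can regard $\phi$ as a function on $H/pA=\ZZ_p$. Rescaling $f_0$, we assume $\phi(1)=1$.

The operator $\omega=\ad z_0\ad f_0$ satisfies $\omega h_m=\phi(m)h_m$. Put $H'=\langle b\rangle+pA$ and take $m\in H\setminus pA$. Since $L_{H'}$ is abelian, $\ad z_0$ and $\ad f_0$ commute and are skew for the bracket $L_{m+H'}\times L_{-m+H'}\to L_{H'}$. Thus $[\omega u,v]=[u,\omega v]$ for $u=h_m$ and $v=[z_0,h_{-m}]$. As $[u,v]\neq0$, this shows that $\phi(m)=\phi(-m)$.

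In $\cP(A,\zeta)$, the operator $\ad e_b\ad e_{-b}$ multiplies $e_{ka}$ by $(k)_\zeta(-k)_\zeta$. So the function attached to $\cP(A,\zeta)$ is
\[
\phi_\zeta(k)=\zeta^{1-k}(k)_\zeta^2.
\]
It equals $k^2$ if $\zeta=1$, and it is proportional to $\zeta^k+\zeta^{-k}-2$ otherwise.

We claim that $\phi=\phi_\zeta$ for some root $\zeta$ of $\Phi_p$. This is clear if $p\leq3$. If $p\geq5$, then $[z_a,z_{-a}]$ spans $L_{2b}$, so $[z_{2a},z_{-2a}]=s[z_a,z_{-a}]$ for some $s\in\FF$. By \eqref{jacobi}, the function $\psi(k)=\phi(k+1)-\phi(k-1)$ on $\ZZ_p$ satisfies
\[
\psi(k+1)+\psi(k-1)=s\,\psi(k),\qquad \psi(0)=0,\qquad \psi(1)\neq0.
\]
The shift operator has an eigenvalue $\zeta$ on the space of solutions of this recurrence on $\ZZ_p$. Then $\zeta^p=1$ and $s=\zeta+\zeta^{-1}$. If $\zeta=1$, we get $\psi(k)=k\psi(1)$, which forces $\chr\FF=p$. In both cases $\Phi_p(\zeta)=0$. Now $s$ determines $\psi$ up to a scalar, and hence it determines $\phi$, because $p$ is odd, $\phi(0)=0$ and $\phi(1)=1$. The function $\phi_\zeta$ satisfies the same conditions, and the claim follows.

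The function $\phi$ is an isomorphism invariant, since it lists the normalized eigenvalues of $\omega$ on $L_H$. We have $\phi_\zeta=\phi_{\zeta^{-1}}$ and $\phi_\zeta(2)=\zeta+\zeta^{-1}+2$. It only remains to show that $\phi$ determines $L$.

\emph{Step 3: recovering $L$.} Consider the infinite-dimensional $\ZZ\times G$-graded algebra
\[
\widehat L=\bigoplus_{i\in\ZZ}\widehat L^i,\qquad \widehat L^i=L_{ib+H}\otimes\tau^i\subseteq L\otimes\FF[\tau^{\pm1}].
\]
Each $g\in A\setminus pA$ is independent of some $b'\in\{b,a+b\}$, and then
\[
L_g=[L_{\pm b'},L_{g\mp b'}],\qquad [L_{\pm b'},L_g]\neq0.
\]
The first relation shows that $\widehat L^{1}$ and $\widehat L^{-1}$ generate $\widehat L$. The second shows that a nonzero $\ZZ\times G$-graded ideal meets $\widehat L^0$. Such an ideal then contains $\widehat L^{\pm1}$, so $\widehat L$ is graded-simple.

Let $L'$ be of Pauli type $A$ with the same function $\phi$. By \eqref{local}, there is a degree-preserving isomorphism between the local parts $\widehat L^{-1}\oplus\widehat L^0\oplus\widehat L^1$ of the two algebras. Let $\Gamma^{-1}\oplus\Gamma^0\oplus\Gamma^1$ be its graph, and let $\Gamma$ be the subalgebra of $\widehat L\times\widehat L'$ that it generates. By the Jacobi identity, $\Gamma$ is the sum of $\Gamma^0$ and the two subalgebras generated by $\Gamma^{1}$ and by $\Gamma^{-1}$. Both projections of $\Gamma$ are onto, and their kernels are graded ideals of the factors with no part of $\ZZ$-degree $0$. Hence they vanish, and $\Gamma$ is the graph of an isomorphism $\theta\colon\widehat L\to\widehat L'$.

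Multiplication by $\tau^p$ belongs to the centroid of both algebras. So $\theta^{-1}\tau^{-p}\theta\tau^p$ is an element of degree zero in the centroid of $\widehat L$. Its eigenspaces are graded ideals, hence it is a scalar. Composing $\theta$ with an automorphism that acts as $\nu^i$ on $\widehat L^i$, for a suitable $\nu\in\FF^\times$, we can make this scalar equal to $1$. Then $\theta$ induces an isomorphism from $\widehat L/(\tau^p-1)\widehat L\cong L$ onto $L'$.
\end{proof}

\section{Generalities about solvable maximal graded subalgebras}

\subsection{Products with multiplications in a solvable Lie algebra}

In a Jordan pair, the products $(x,z)\mapsto\{x,y,z\}$ have all their left and right multiplications in the inner structure algebra. Products with this property also appear on the lowest component of any finite $\ZZ$-grading on a Lie algebra. Proposition~\ref{noproducts} will replace, for these products, the existence of homogeneous idempotents in \cite{A17}.

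\begin{notation}
In this subsection, $Z$ is a $G$-graded vector space and $K$ is a solvable graded subalgebra of $\frgl(Z)$. We assume that $Z$ is graded-irreducible and that $K_0$ consists of nilpotent operators. Let $N$ be a maximal abelian graded ideal of $K$, and let $\cO$ be the unital associative subalgebra of $\End(Z)$ generated by $N$. It is commutative and graded, and $K$ acts on it by derivations. Let $\frm$ be the ideal of $\cO$ spanned by its nilpotent homogeneous elements. Since $N_0\subseteq\frm$, we have
\begin{equation}\label{noone}
N\cap(1+\frm)=\emptyset.
\end{equation}
\end{notation}

\begin{lemma}\label{lemmaO}
The following statements hold.
\begin{itemize}
\item[1)] The only nonzero $K$-invariant graded ideal of $\cO$ is $\cO$.
\item[2)] The homogeneous elements of $\cO\setminus\frm$ are invertible, and the nonzero homogeneous components of $\cO/\frm$ have dimension $1$.
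\item[3)] If $x\in\cO$ and $\cO x\subseteq N$, then $x=0$.
\item[4)] If $k\in K$ and $\cO k\subseteq K$, then $k=0$.
\end{itemize}
\end{lemma}
\begin{proof}
1) For such an ideal $\mathfrak a$ we have $\mathfrak aZ=Z$. By Nakayama's lemma, some element of $\mathfrak a$ acts as the identity.

2) Let $u\in\cO$ be homogeneous. For large $m$, the ideal $u^m\cO$ equals its square, so it is invariant under all derivations. By 1), $u$ is nilpotent or invertible. Hence $(\cO/\frm)_0$ is a finite field extension of $\FF$, that is, $\FF$.

3) The elements $x$ with $\cO x\subseteq N$ form a graded ideal of $\cO$. It is $K$-invariant, because $u[k,x]=[k,ux]-[k,u]x$, and it does not contain $1$ by \eqref{noone}.

4) The same identity shows that $K'=\{k\in K\mid\cO k\subseteq K\}$ is a graded ideal of $K$. For $k\in K'$, $x\in N$ and $u\in\cO$ we have $u[k,x]=[uk,x]\in N$, so $[K',N]=0$ by 3). Thus the terms of the derived series of $K'$ are $\cO$-modules. If $K'\neq0$, the last nonzero term is an abelian graded ideal commuting with $N$. It lies in $N$ by maximality, which contradicts 3).
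\end{proof}

\begin{proposition}\label{noproducts}
Let $*$ be a bilinear product on $Z$ such that all the multiplications $\lambda(z)=z*\,\cdot\,$ and $\rho(z)=\,\cdot\,*z$ belong to $K$. Then $*$ is zero.
\end{proposition}
\begin{proof}
These products form a graded $K$-submodule $\Pi$ of $\Hom(Z\otimes Z,Z)$. Assume that $\Pi\neq0$. For $*\in\Pi$, $u,v\in\cO$ and $z\in Z$, define elements of $\cO$ by
\[
\Lambda(u,v,z)=[\lambda(uz),v]-u[\lambda(z),v],\qquad
R(u,v,z)=[\rho(vz),u]-v[\rho(z),u].
\]
Then
\begin{equation}\label{LR}
\Lambda(u,v,z)z'=R(u,v,z')z,
\end{equation}
since both sides equal $(uz)*(vz')-u(z*(vz'))-v((uz)*z')+uv(z*z')$. By definition, $\Lambda$ is a derivation in $v$ and $R$ is a derivation in $u$. Hence \eqref{LR} shows that $\Lambda$ is also a derivation in $u$, and that it is $\cO$-linear in $z$.

Suppose that $\Lambda=0$ for a product $*$. Then $R=0$, so $v[\rho(z),x]=[\rho(vz),x]\in N$ for $x\in N$ and $v\in\cO$. By Lemma~\ref{lemmaO}(3), $\rho(z)$ commutes with $\cO$. This gives $u\lambda(z)=\lambda(uz)\in K$, and $*$ is zero by Lemma~\ref{lemmaO}(4).

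The map $(*,u,v,z)\mapsto\Lambda(u,v,z)$ is therefore nonzero. It is $K$-equivariant, so its values span a nonzero invariant graded ideal, which must be $\cO$. As $N$ generates $\cO$, we can fix homogeneous elements $*\in\Pi$, $x,x'\in N$ and $e\in Z$ such that $w=\Lambda(x,x',e)$ is invertible. By \eqref{LR}, $Z=\cO e$. Thus $u\mapsto ue$ is injective, and \eqref{LR} allows us to put
\[
\{u,v\}:=\Lambda(u,v,e)=R(u,v,e).
\]
The derivations $\delta_u=[\lambda(ue),\,\cdot\,]$ and $\delta'_v=[\rho(ve),\,\cdot\,]$ of $\cO$ preserve $N$, and
\begin{equation}\label{delta}
\delta_u(v)=u\,\delta_1(v)+\{u,v\},\qquad \delta'_v(u)=v\,\delta'_1(u)+\{u,v\}.
\end{equation}

Let $t\in\frm$ and $y\in N$ be homogeneous. If $s=\{t,y\}$ were invertible, then $\delta_{ts^{-1}}(y)\in1+\frm$, against \eqref{noone}. Hence $\{\frm,\cO\}\subseteq\frm$. Using $\delta'$, we get $\{\cO,\frm\}\subseteq\frm$ too. In particular, $x$ and $x'$ are invertible. Replacing $e$ by $xx'w^{-1}e$, we may assume that $\{x,x'\}=xx'$. Now the bracket and $\lambda(e)$ have degree $0$, so $\delta_1$ is nilpotent. For invertible $u\in\cO_g$ and $v\in\cO_h$, we have
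\[
\{u,v\}\equiv\gamma(g,h)uv\pmod{\frm},
\]
where $\gamma$ is a biadditive $\FF$-valued function on the group $\supp(\cO/\frm)$.

We claim that $\delta_1(y)\in\frm$ for every $y\in N_g$, and that $\gamma(g,g)=0$ if $y$ is invertible. If $y\in\frm$ and $s=\delta_1(y)$ is invertible, then $\delta_{s^{-1}}(y)\in1+\frm$, which is impossible. If $y$ is invertible, then $\delta_{y^{-1}}(y)\in N_0\subseteq\frm$, and \eqref{delta} gives
\[
\delta_1(y)\equiv\gamma(g,g)y\pmod{\frm}.
\]
If $\gamma(g,g)\neq0$, the nilpotent map $\delta_1$ would preserve the nonempty set of invertible elements of $N_g$. This proves the claim.

It follows that $\delta_1(\cO)\subseteq\frm$. Thus each $\delta_u$ preserves $\frm$ and induces the derivation $\{u,\,\cdot\,\}$ of $\cO/\frm$. Put $a=\deg x$ and $a'=\deg x'$. The elements $x$, $x'$ and $\delta_x(x')$ of $N$ are invertible, so
\[
\gamma(a,a)=\gamma(a',a')=\gamma(a+a',a+a')=0,\qquad \gamma(a,a')=1.
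\]
Hence $\gamma$ is alternating and nonzero on $S=\langle a,a'\rangle$, and $P=(\cO/\frm)_S$ is a Lie algebra under $\{\,,\}$. If $\gamma(g,h)\neq0$, then $P_g=\{P_{g-h},P_h\}$, and neither $g-h$ nor $h$ lies in the radical of $\gamma|_{S}$. By induction, the components with degree outside this radical lie in every term of the derived series, so $P$ is not solvable. But $\ad P$ is a homomorphic image of the subalgebra of $K$ generated by $\lambda(\cO_Se)$. This contradicts the solvability of $K$.
\end{proof}

\subsection{Invariant complements}

We now apply Weisfeiler's filtration and his passage to the minimal ideal of the associated graded algebra (\cite{We78}; see also \cite[Section~3.5]{St04}). For ungraded simple Lie algebras, solvable maximal subalgebras were studied by this method in \cite{We84,Sk98}.

\begin{theorem}\label{faithful}
Let $L$ be a graded-simple Lie algebra with an almost special grading, and let $M$ be a maximal graded subalgebra. If $M$ is solvable, then it acts faithfully on every nonzero graded submodule of $L/M$.
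\end{theorem}
\begin{proof}
It suffices to consider a graded-irreducible submodule $L^{(-1)}/M$. Define a filtration by graded subspaces by $L^{(0)}=M$ and
\begin{align*}
L^{(-i-1)}&=L^{(-i)}+[L^{(-1)},L^{(-i)}]&&(i\geq1),\\
L^{(i+1)}&=\{x\in L^{(i)}\mid[x,L^{(-1)}]\subseteq L^{(i)}\}&&(i\geq0).
\end{align*}
As usual, $[L^{(i)},L^{(j)}]\subseteq L^{(i+j)}$. By maximality of $M$, the subspace $L^{(-1)}$ generates $L$, so the filtration is exhaustive. If $L^{(i)}=L^{(i+1)}$ with $i\geq0$, this term is a proper graded ideal, hence zero. The associated graded algebra $\frg=\bigoplus_i\frg^i$ is $\ZZ\times G$-graded. Its negative part is generated by $\frg^{-1}$, and it is transitive: no nonzero element of $\frg^i$, $i\geq0$, commutes with $\frg^{-1}$. We must prove that $L^{(1)}=0$, so assume that $\frg^1\neq0$.

In the rest of the proof, ideals are $\ZZ\times G$-graded. Let $J$ be the sum of the ideals that meet $\frg^{-1}$ trivially. By transitivity, $J\subseteq\bigoplus_{i\leq-2}\frg^i$. Replace $\frg$ by $\frg/J$. Every nonzero ideal now contains $\frg^{-1}$, so there is a unique minimal ideal $I$, and it contains the negative part. Transitivity gives $[[\frg^1,\frg^{-1}],\frg^{-1}]\neq0$, and therefore $[I,I]=I$.

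Let $Z=\frg^{-q}$ be the lowest nonzero component, and let $U$ be the enveloping algebra of $\bigoplus_{i>0}\frg^i$, acting on $\frg$ by the adjoint action. If $Z'$ is a nonzero graded $\frg^0$-submodule of $Z$, then $UZ'$ is an ideal contained in $I$, by the Poincar\'e-Birkhoff-Witt theorem. Hence $UZ'=I$ and $Z'=Z$. So $Z$ is graded-irreducible. The image $K$ of $\frg^0$ in $\frgl(Z)$ is solvable, and $K_0$ consists of nilpotent operators.

The space $I^0$ is spanned by the elements $uz$, where $z\in Z$ and $u=y_1\cdots y_r\in U$ is a product of homogeneous elements of positive $\ZZ$-degrees with sum $q$. Put $u^*=(-1)^ry_r\cdots y_1$. Then
\[
[uz,z']=[z,u^*z']\qquad(z,z'\in Z).
\]
Indeed, we can move the factors $y_j$ across the bracket one at a time, because $[y_{j+1}\cdots y_rz,\ y_{j-1}\cdots y_1z']$ has $\ZZ$-degree less than $-q$ and so vanishes. Therefore, the product $z*z'=[uz,z']$ has all its left and right multiplications in $K$. Proposition~\ref{noproducts} gives $[I^0,Z]=0$.

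Consequently, $[I,Z]\subseteq\bigoplus_{i>-q}\frg^i$. But then
\[
I=[I,UZ]\subseteq U[I,Z]\subseteq\bigoplus_{i>-q}\frg^i,
\]
which contradicts $Z\subseteq I$.
\end{proof}

\begin{corollary}\label{complement}
Under the hypotheses of Theorem~\ref{faithful}, $L=M\oplus V$ for a graded subspace $V$ such that $[M,V]\subseteq V$.
\end{corollary}
\begin{proof}
We have $M\neq0$, because homogeneous elements span proper subalgebras. So $F(M)\neq0$. If all homogeneous elements of $F(M)$ were ad-nilpotent on $L$, then by (F1) this ideal would annihilate every graded-irreducible submodule of $L/M$, against Theorem~\ref{faithful}. Thus there is a homogeneous $x\in F(M)$ with $M\subseteq E(x)\neq L$. Then $E(x)=M$, and we take $V=V(x)$.
\end{proof}

\section{Classification of minimal non-solvable graded algebras}

In this section, up to the final theorem, $L$ is a minimal non-solvable $G$-graded Lie algebra with an almost special grading. We write $X=\supp L$ and $A=\langle X\rangle$. Theorem~\ref{faithful} and Corollary~\ref{complement} apply to every maximal graded subalgebra of $L$.

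\subsection{The maximal graded subalgebras and the support}

\begin{lemma}\label{nonil}
No nonzero homogeneous element of $L$ is ad-nilpotent. In particular, $L_0=0$ and $A$ is finite.
\end{lemma}
\begin{proof}
Let $y\neq0$ be homogeneous. Its centralizer is a proper graded subalgebra, so it lies in a maximal one $M$. Then $\ad y$ preserves the complement $V\neq0$ of Corollary~\ref{complement} and is injective on it, so it is not nilpotent. For the last assertion, note that an element whose degree has infinite order is ad-nilpotent.
\end{proof}

\begin{lemma}\label{maximal}
Let $M$ be a maximal graded subalgebra of $L$, and let $H$ be the subgroup generated by $\supp F(M)$. Then:
\begin{itemize}
\item[1)] $M=L_H$, and every nonzero homogeneous element of $F(M)$ acts bijectively on $L_{A\setminus H}$.
\item[2)] $A\setminus H\subseteq X$, and $H$ has prime index in $A$.
\end{itemize}
\end{lemma}
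\begin{proof}
1) Let $0\neq x\in F(M)$ be homogeneous. Then $M\subseteq E(x)\neq L$ by Lemma~\ref{nonil}, so $E(x)=M$ and $x$ acts bijectively on $L/M$. Thus $\supp(L/M)$ is a union of cosets of $H$. It does not contain $0$, so $L_H\subseteq M$. Conversely, take $0\neq y\in M_g$. If $y$ centralizes $F(M)$, then $y\in F(M)$ by (F3). Otherwise, $g$ is a difference of two elements of $\supp F(M)$. In both cases $g\in H$.

2) By 1), $X\setminus H$ is a union of cosets of $H$. A homogeneous element outside $M$ lies in another maximal graded subalgebra $L_{H'}$, and $A=H+H'$. Choose $b\in(X\cap H')\setminus H$. Any $g\in A\setminus H'$ lies in $a+H'$ for some $a\in H\setminus H'$. Then $a+b\in X\setminus H'$, so $g\in a+b+H'\subseteq X$. This proves that $A\setminus H'\subseteq X$, and by symmetry $A\setminus H\subseteq X$. A subgroup strictly between $H$ and $A$ would now give a graded subalgebra strictly between $M$ and $L$.
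\end{proof}

\begin{lemma}\label{support}
There is a prime $p$ such that $A$ is a $p$-group of rank two. The maximal graded subalgebras of $L$ are the $L_H$ with $H$ of index $p$ in $A$. Moreover, $\dim L_g=1$ for $g\in A\setminus pA$. If $g$ and $h$ are independent, then $[L_g,L_h]=L_{g+h}$, and $L_g$ and $L_h$ generate $L$.
\end{lemma}
\begin{proof}
Let $\cD$ be the set of subgroups given by Lemma~\ref{maximal}. For $H\in\cD$, put $S_H=\supp F(L_H)$. This set generates $H$, so $S_H\not\subseteq H'$ for any other $H'\in\cD$. We first show that
\begin{equation}\label{pair}
a\in S_H\setminus H',\quad b\in S_{H'}\setminus H\quad\Longrightarrow\quad A=\langle a,b\rangle.
\end{equation}
By Lemma~\ref{maximal}(1), $L_{b+\langle a\rangle}=[L_a,L_{b+\langle a\rangle}]$ and $L_{a+\langle b\rangle}=[L_b,L_{a+\langle b\rangle}]$. These two subspaces therefore generate a nonzero perfect graded subalgebra, which must be $L$. This proves \eqref{pair}. In particular, $A$ has two generators.

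Each element of $X$ lies in some member of $\cD$, and each element of $A\setminus X$ lies in all of them. So $\cD$ covers $A$. If every Sylow $q$-subgroup had an element lying in no member of index $q$, the sum of these elements would lie in no member of $\cD$. Hence, for some prime $p$, the members of index $p$ cover the Sylow $p$-subgroup. It follows that $A/pA\cong\ZZ_p^2$ and that all $p+1$ subgroups of index $p$ belong to $\cD$. By Lemma~\ref{maximal}(2), $A\setminus pA\subseteq X$.

Suppose that $A$ has a subgroup $H'$ of prime index $q\neq p$. It is generated by $H'\setminus pA\subseteq X$, and $L_{H'}$ is a proper subalgebra, so $H'\in\cD$. Choose $c\in S_{H'}\setminus pA$, put $H=\langle c\rangle+pA\in\cD$, and choose $a\in S_H\setminus H'$. A nonzero element of degree $c$ in $F(L_{H'})$ acts injectively on $L_{A\setminus H'}$. It also lies in $L_H$, so it normalizes $F(L_H)$. Therefore $a+\langle c\rangle\subseteq S_H\setminus H'$. This coset meets $pA$. By \eqref{pair}, $A$ has a generating pair with one element in $pA$, which is impossible. Thus $A$ is a $p$-group, and $\cD$ consists of its maximal subgroups.

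Finally, take $g\in A\setminus pA$ and $0\neq y\in L_g$. The only member of $\cD$ containing $g$ is $H=\langle g\rangle+pA$, so $E(y)\subseteq L_H$. Hence $\ad y$ is bijective on $L_{A\setminus H}$. If $h$ is independent of $g$, every nonzero element of $L_g$ thus gives an isomorphism $L_h\to L_{g+h}$. Since $\FF$ is algebraically closed, $\dim L_g=1$. No member of $\cD$ contains both $g$ and $h$, so $L_g$ and $L_h$ generate $L$.
\end{proof}

\subsection{The remaining brackets}

\begin{lemma}\label{abelian}
We have $L_{pA}=0$, and $L_H$ is abelian for each subgroup $H$ of index $p$ in $A$.
\end{lemma}
\begin{proof}
Put $n=|A|$, a power of $p$. Given $H$, choose $b\in A\setminus H$. By Theorem~\ref{faithful}, we can identify $L_H$ with its image in $\frgl(Z)$, where $Z=L_{b+H}$. The homogeneous components of $Z$ have dimension $1$, so the operators of degree $0$ on $Z$ are diagonal.

First, assume that $\chr\FF\neq p$. If $0\neq x\in F(L_H)$ is homogeneous, then $x^n$ is diagonal and invertible on $Z$, so $x$ is semisimple on $Z$. Then $\ad x$ is both semisimple and nilpotent on $L_H$. Hence $F(L_H)$ is central, and $L_H$ is abelian by (F3). As this holds for every $H$, the subspace $L_{pA}$ is central in $L$, so it is zero.

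From now on, assume that $\chr\FF=p$. For homogeneous $y\neq0$, the map $(\ad y)^n$ is a nonzero derivation of degree $0$. It acts by scalars on two components with independent degrees, and these generate $L$. So there is a nonzero homomorphism $\xi_y\colon A\to\FF$ such that $(\ad y)^n$ acts as $\xi_y(g)$ on every $L_g$. Let $D_H$ be the subalgebra generated by $L_{H\setminus pA}$. We record three facts.

\begin{itemize}
\item[a)] \emph{If $0\neq y\in D_H$ is homogeneous, then $\ker\xi_y=H$.} Otherwise, $\xi_y$ has no zero on $H\setminus pA$. Then $L_{H\setminus pA}\subseteq[y,D_H]$ and $D_H$ is perfect, although it is solvable and nonzero. In particular, $y$ is invertible on $Z$, and $D_H$ is nilpotent by (F1).
\item[b)] \emph{If $a\in H\setminus pA$ and $0\neq x\in L_a$, then the inverse of $x$ in $\End(Z)$ belongs to $L_{-a}$.} Take $0\neq x'\in L_{-a}$. It commutes with $x$, since $L_0=0$. On $Z$, the operator $xx'$ is diagonal, and its $n$-th power is the nonzero scalar $\xi_x(b)\xi_{x'}(b)$. As $n$-th roots are unique in $\FF$, the operator $xx'$ is a nonzero scalar.
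\item[c)] \emph{If $a,a'$ are independent and $g\in pA$, then $L_g=[L_a,L_{g-a}]+[L_{a'},L_{g-a'}]$.} Indeed, $L$ is perfect and generated by $L_a$ and $L_{a'}$, so $L=[L_a,L]+[L_{a'},L]$.
\end{itemize}

$\bullet$ Case $p$ odd. Suppose that $D_H$ is not abelian. Choose a homogeneous element $y$ in its second center but not in its center. There is $x\in L_a$, with $a\in H\setminus pA$, such that $u=[x,y]\neq0$, and $u$ is central in $D_H$. We compute in $\End(Z)$. By b), $x^{-1}\in D_H$, so $[x^{-1},y]=-ux^{-2}$ is central in $D_H$ too. Therefore
\[
0=[ux^{-2},y]=-2u^2x^{-3},
\]
which contradicts a). Thus every $D_H$ is abelian. By c), $L_{pA}=0$, and so $L_H=D_H$.

$\bullet$ Case $p=2$. Let $g\in2A$, and suppose that $[L_a,L_{g-a}]=0$ for some $a\in A\setminus2A$. By c), $L_g$ lies in $D_{H'}$ for both subgroups $H'$ of index $2$ that do not contain $a$. By a), $L_g=0$. Since $[L_a,L_a]=0$, this shows that $L_{2a}=0$ for every $a\in A\setminus2A$.

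Now let $g=2c$ be arbitrary. Choose $a\in A$ such that neither $a$ nor $a-c$ lies in $2A$. Then $[L_a,L_{a-g}]\subseteq L_{2(a-c)}=0$. An operator that commutes with an invertible operator commutes with its inverse. So b), applied to $H=\langle a\rangle+2A$, gives $[L_a,L_{g-a}]=0$. By the previous paragraph, $L_g=0$. Hence $L_{2A}=0$, and $[L_H,L_H]\subseteq L_{2A}=0$ for every $H$.
\end{proof}

\begin{theorem}\label{main}
Let $\FF$ be an algebraically closed field of any characteristic, and let $G$ be an abelian group.
\begin{itemize}
\item[1)] Up to isomorphism, the finite-dimensional minimal non-solvable Lie algebras with an almost special $G$-grading are the Pauli algebras $\cP(A,\zeta)$, where $p$ is a prime, $A\leq G$ is a $p$-group of rank two, and $\Phi_p(\zeta)=0$. We have $\cP(A,\zeta)\cong\cP(A',\zeta')$ if and only if $A'=A$ and $\zeta'=\zeta^{\pm1}$.
\item[2)] A finite-dimensional Lie algebra with an almost special $G$-grading is solvable if and only if none of its graded sections is isomorphic to a Pauli algebra.
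\end{itemize}
\end{theorem}
\begin{proof}
Lemmas~\ref{support} and~\ref{abelian} show that a minimal non-solvable algebra with an almost special grading is of Pauli type. Since the support generates $A$, part 1) follows from Propositions~\ref{minimal} and~\ref{recognition}. For 2), take a non-solvable graded section of least dimension.
\end{proof}

\begin{remark}
The groups $A$ that are not elementary are needed even for simple Lie algebras. If $\chr\FF\neq p$, consider a Pauli $\ZZ_{p^2}^2$-grading on $\frsl_{p^2}$. The only subgroup isomorphic to $\ZZ_p^2$ supports an abelian subalgebra.
\end{remark}

\section{Solvability criteria}

We first determine the supports that force solvability. The answer does not depend on the field.

\begin{corollary}\label{supports}
Let $\FF$ be an arbitrary field and $X$ a subset of an abelian group $G$. The following conditions are equivalent:
\begin{itemize}
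\item[i)] Every finite-dimensional $G$-graded Lie algebra over $\FF$ with support contained in $X$ is solvable.
\item[ii)] $0\notin X$, and $A\setminus pA\not\subseteq X$ for every prime $p$ and every $p$-group $A\leq G$ of rank two.
\end{itemize}
\end{corollary}
\begin{proof}
If ii) holds, extend scalars to the algebraic closure and apply Theorem~\ref{main}. Conversely, \eqref{bracket} defines a perfect Lie algebra over $\FF(\zeta)$ with support $A\setminus pA$, and we can regard it as an algebra over $\FF$. If $0\in X$, take any non-solvable Lie algebra with the trivial grading.
\end{proof}

If the finite subgroups of $G$ are cyclic, condition ii) reduces to $0\notin X$, and we recover the finite-dimensional case of the theorems of Kreknin and Shalev. For $G=\ZZ_p^2$, it says that $X$ omits $0$ and at least one more element.

Next, solvability can be tested on pairs of homogeneous elements.

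\begin{corollary}
A Lie algebra $L$ with an almost special grading is solvable if and only if any two homogeneous elements, whose degrees generate a noncyclic group of prime power order, generate a solvable subalgebra.
\end{corollary}
\begin{proof}
If $L$ is not solvable, it has a graded section $\cP(A,\zeta)$. Lift two basis elements $e_a$, $e_b$ with independent degrees to homogeneous elements of $L$. The subalgebra that they generate maps onto $\cP(A,\zeta)$.
\end{proof}

Finally, we restate the theorem for automorphisms and derivations, which need not be semisimple.

\begin{corollary}
Let $L$ be a non-solvable Lie algebra.
\begin{itemize}
\item[1)] Suppose that an abelian group $Q$ of automorphisms of $L$ fixes no nonzero element. Then there is a prime $p\neq\chr\FF$ such that $Q$ has a quotient $\ZZ_p^2$ and $L$ has a section isomorphic to $\frsl_p$.
\item[2)] Suppose that $\chr\FF=p>0$ and that a nilpotent Lie algebra $\mathfrak d$ of derivations of $L$ annihilates no nonzero element. Then $L$ has a section isomorphic to the Block algebra $\cP(\ZZ_p^2,1)$.
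\end{itemize}
\end{corollary}
\begin{proof}
In both cases, the generalized weight spaces form a special grading on $L$. In 1), the grading group is $\Hom(Q,\FF^\times)$. It has no elements of order $\chr\FF$, so the section $\cP(A,\zeta)$ given by Theorem~\ref{main} has $p\neq\chr\FF$ and maps onto $\frsl_p$. Two characters generating a subgroup $\ZZ_p^2$ of $A$ map $Q$ onto $\ZZ_p^2$. In 2), the grading group is the additive group of functions $\mathfrak d\to\FF$. It has exponent $p$, so $A\cong\ZZ_p^2$ and $\zeta=1$.
\end{proof}

\end{document}
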